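\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\wijs}[1]{\tau_{W(#1)}}
\newcommand{\hyp}{\pair{CL(X),\wijs{\rho}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hit}{\mathcal{H}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
 {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ #3}}
\theoremstyle{numberfirst}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}

\title[Completeness and category in Wijsman hyperspaces]{Completeness and category in Wijsman hyperspaces of non-separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
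Each compatible metric on a metrizable space $X$ induces a Wijsman topology on the set of non-empty closed subsets of $X$. By a theorem of Beer and Costantini, a separable $X$ is completely metrizable exactly when these topologies are Polish, and Beer asked for a version of this without separability. We prove that an arbitrary metrizable space is completely metrizable if and only if all of its Wijsman hyperspaces are subcompact, if and only if all of them are strongly Choquet. We also answer the three remaining questions of Zsilinszky on Baire Wijsman hyperspaces, and the questions of Cao and Junnila on the Amsterdam properties.
\end{abstract}

\maketitle

\section{Introduction}

Every compatible metric $\rho$ on a metrizable space $X$ turns the set $CL(X)$ of non-empty closed subsets of $X$ into a Tychonoff space $\hyp$. We call these spaces the \emph{Wijsman hyperspaces of $X$}. For separable $X$ they are metrizable. For non-separable $X$ they are much less understood, and Cao's survey \cite{cao-survey} singles out three fundamental problems about them: normality, completeness and the Baire property. Hern\'andez-Guti\'errez and Szeptycki \cite{hs} dealt with the first one for locally separable spaces of regular weight. This paper is about the other two, where the known characterizations also need some form of local separability.

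Beer \cite{beer91} and Costantini \cite{costantini95} proved that every Wijsman hyperspace of a Polish space is Polish. The converse is clear, because $X$ is closed in its hyperspace. This led Beer to the following problem.

\begin{ques}\cite[Problem 3.1]{cao-survey}\label{beer}
Without separability, is complete metrizability of $X$ equivalent to some completeness property of the Wijsman hyperspace?
\end{ques}

\v Cech-completeness is not such a property \cite{costantini98}. Neither is any other closed-hereditary one, since every Tychonoff space is a closed subspace of the Wijsman hyperspace of a complete metric space \cite{cjm}. The best answer so far is due to Pi\c atkiewicz and Zsilinszky.

\begin{thm}\cite{pz}\label{pz}
A locally separable metrizable space is completely metrizable if and only if all of its Wijsman hyperspaces are strongly Choquet, if and only if all of them are strongly $\alpha$-favorable.
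\end{thm}

The situation for the Baire property is similar. Zsilinszky \cite{zs07} proved that if the points with a separable neighborhood are dense in $X$, then $X$ is Baire exactly when all of its Wijsman hyperspaces are. For general spaces there is the following sufficient condition.

\begin{thm}\cite{cao10}\label{cao}
If $X$ is metrizable and $X^\omega$ is Baire, then all Wijsman hyperspaces of $X$ are Baire.
\end{thm}

In 2006 Zsilinszky posed five questions on this subject. One was answered by Cao and Tomita (see \cite[Section 4]{cao-survey}) and another recently by Beyer de Ryke \cite{beyer}, who found a Baire space with a non-Baire Wijsman hyperspace. The other three are as follows.

\begin{ques}\cite[Questions 4.7--4.9]{cao-survey}\label{zsil}
Suppose that all Wijsman hyperspaces of $X$ are Baire. Must $X$ be Baire? Must the Vietoris hyperspace of $X$ be Baire? Conversely, if the Vietoris hyperspace of $X$ is Baire, must all Wijsman hyperspaces of $X$ be Baire?
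\end{ques}

Our main result answers Question \ref{beer} for all metrizable spaces, in the same sense in which Theorem \ref{pz} answers it for the locally separable ones.

\begin{thm}\label{main}
For a metrizable space $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is completely metrizable.
\item[(b)] All Wijsman hyperspaces of $X$ are subcompact.
\item[(c)] All Wijsman hyperspaces of $X$ are strongly $\alpha$-favorable.
\item[(d)] All Wijsman hyperspaces of $X$ are strongly Choquet.
\end{itemize}
\end{thm}

The implication (a)$\Rightarrow$(d) goes back to Zsilinszky \cite{zs98}; compare \cite[Question 3.9]{cao-survey}. The new implications are (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a). The latter is \cite[Question 3.10]{cao-survey}.

Our second result answers the three parts of Question \ref{zsil} with yes, yes and no. It also gives a converse to Theorem \ref{cao}. Below, $\omega$ has the discrete topology.

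\begin{thm}\label{baire}
Let $X$ be a metrizable space.
\begin{itemize}
\item[(a)] If all Wijsman hyperspaces of $X$ are Baire, then so are the Vietoris hyperspace of $X$ and all finite powers of $X$.
\item[(b)] $X^\omega$ is Baire if and only if all Wijsman hyperspaces of $X\times\omega$ are Baire.
\item[(c)] It may happen that the Vietoris hyperspace of $X$ is Baire and some Wijsman hyperspace of $X$ is not.
\end{itemize}
\end{thm}

Cao and Junnila \cite{cj} asked whether subcompactness, pseudocompleteness and base-compactness pass from a metric space to its Wijsman hyperspace; see also \cite[Question 3.11]{cao-survey}. Parts (a) and (b) of the next theorem answer this. Part (c) shows that the quantifier over metrics in Theorem \ref{main} cannot be dropped, even for base-compactness. For countable base-compactness this was shown in \cite{cj}.

\begin{thm}\label{amsterdam}
\begin{itemize}
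\item[(a)] The Wijsman hyperspace of a subcompact (pseudocomplete) metric space is subcompact (pseudocomplete).
\item[(b)] There is a base-compact complete metric space whose Wijsman hyperspace is not countably base-compact.
\item[(c)] There is a metric space that contains a closed copy of the rationals and whose Wijsman hyperspace is base-compact.
\end{itemize}
\end{thm}

Our main tool is a way of prescribing the balls around some points. Attaching new points in order to create new balls is a known device. It is used in \cite[Section 4]{hs} to make all finite sets isolated, and in \cite[Lemma 3.1]{beyer} to reproduce a whole Vietoris hyperspace. That device changes the base space, whereas Theorems \ref{main} and \ref{baire} concern a given $X$. We will see that the centers of the new balls can be found inside $X$, because only few of them are needed.

We do not characterize the Baire property of $\hyp$ for a single metric $\rho$, and we do not rule out that some unfamiliar topological property of a single hyperspace detects complete metrizability. See Questions \ref{qbaire} and \ref{qfixed}.

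\section{Preliminaries}

We follow \cite{eng} for general topology and \cite{beer} for hyperspaces. Weights are understood to be infinite cardinals. Open and closed balls are denoted by $B_\rho(x,\epsilon)$ and $D_\rho(x,\epsilon)$. For $U\subset X$, $x\in X$ and $\epsilon>0$ put
\begin{gather*}
U^-=\{A\in CL(X):A\cap U\neq\emptyset\},\qquad U^+=\{A\in CL(X):A\subset U\},\\
\U^+(x,\epsilon)=\{A\in CL(X):\rho(x,A)>\epsilon\}.
\end{gather*}
The Wijsman topology $\wijs{\rho}$ is the coarsest one that makes all the maps $A\mapsto\rho(x,A)$ continuous. It is generated by the sets $U^-$, with $U$ open, and the sets $\U^+(x,\epsilon)$. The Vietoris topology is generated by the sets $U^-$ and $U^+$, with $U$ open, and it contains $\wijs{\rho}$. In both topologies the finite sets are dense and $x\mapsto\{x\}$ is a closed embedding of $X$.

A \emph{basic set} is a set of the form
$$
W=\bigcap_{U\in\Hit(W)}U^-\cap\bigcap_{i<n}\U^+(x_i,\epsilon_i),
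$$
where $\Hit(W)$ is a non-empty finite family of non-empty open subsets of
$$
S(W)=X\setminus\bigcup_{i<n}D_\rho(x_i,\epsilon_i).
$$
A basic set is always taken together with such a representation. We call $S(W)$ its \emph{support} and the members of $\Hit(W)$ its \emph{hit sets}. The basic sets form a base of $\wijs{\rho}$. They still do if the hit sets are required to come from a given base of $X$. If they are required to come from a given $\pi$-base, we get a $\pi$-base.

\begin{lemma}\label{basic}
Let $W$ and $W'$ be basic sets and let $A\in CL(X)$.
\begin{itemize}
\item[(a)] A finite set belongs to $W$ if and only if it is contained in $S(W)$ and meets every hit set of $W$. In particular $S(W)=\bigcup W$.
\item[(b)] If $W'\subset W$, then $S(W')\subset S(W)$ and every hit set of $W$ contains a hit set of $W'$.
\item[(c)] If $A\subset\overline{S(W)}$ and $A$ meets $\overline U$ for each $U\in\Hit(W)$, then $A\in\overline W$.
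\item[(d)] If $A\in W$, there is a finite $F\subset A$ such that $W$ contains every closed set $B$ with $F\subset B\subset A$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (d) are immediate, and (a) gives the first half of (b). If $U\in\Hit(W)$ contained no hit set of $W'$, we could pick a point of $U'\setminus U$ for each $U'\in\Hit(W')$. These points would form a member of $W'\setminus W$.

For (c), let $V$ be a basic set with $A\in V$. Every hit set of $V$ meets $A$, so it meets $S(W)$. Every hit set of $W$ meets $S(V)$, because its closure meets $A$ and $S(V)$ is an open set containing $A$. Pick a point in each of these intersections. By (a), the resulting finite set is in $V\cap W$.
\end{proof}

Next we recall the completeness properties, for regular spaces; see \cite{degroot,al74}. A filter base is \emph{regular} if the intersection of any two of its members contains the closure of a third. A space is \emph{subcompact} if it has a base $\BB$ such that every regular filter base contained in $\BB$ has non-empty intersection. It is \emph{almost subcompact} if it has a $\pi$-base with this property. It is (\emph{countably}) \emph{base-compact} if it has a base $\BB$ such that $\bigcap\{\overline W:W\in\FF\}\neq\emptyset$ for each (countable) centered $\FF\subset\BB$. It is \emph{pseudocomplete} if it has $\pi$-bases $\BB_n$ such that $\bigcap_nW_n\neq\emptyset$ whenever $\overline{W_{n+1}}\subset W_n\in\BB_n$ for all $n$. Base-compact spaces are subcompact, and almost subcompact spaces are pseudocomplete. A metrizable space is pseudocomplete if and only if it has a dense completely metrizable subspace \cite{al73}.

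In the \emph{Banach--Mazur game}, players $\beta$ and $\alpha$ alternately choose the terms of a decreasing sequence of non-empty open sets. Player $\beta$ begins, and $\alpha$ wins if the intersection is non-empty. A space is Baire if and only if $\beta$ has no winning strategy \cite[Theorem 8.11]{kechris}. We will also use that the product of a Baire space and a second countable Baire space is Baire \cite{oxtoby}.

In the \emph{strong Choquet game}, $\beta$ also chooses a point in each of his sets, and the reply of $\alpha$ must contain that point. A space is \emph{strongly Choquet} if $\alpha$ has a winning strategy. It is \emph{strongly $\alpha$-favorable} if $\alpha$ has one that depends only on the last move of $\beta$. A subcompact space is strongly $\alpha$-favorable: $\alpha$ replies to $\pair{x,U}$ with a set $W\in\BB$ such that $x\in W\subset\overline W\subset U$.

\begin{thm}\cite[Theorem 8.7]{choquet}\label{choquet}
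A metrizable space is strongly Choquet if and only if it is completely metrizable.
\end{thm}

\section{Prescribed balls}

The following lemma lets us choose the unit balls around the points of a closed discrete set without changing the topology.

\begin{lemma}\label{markers}
Let $d\leq1$ be a compatible metric on $X$, let $M\subset X$ be closed and discrete, and let $G$ be an open set with $\overline G\cap M=\emptyset$. For each $m\in M$ let $O_m\subset G$ be open. Then there is a compatible metric $\rho$ with $d\leq\rho\leq2$ such that, for all $m\in M$,
$$
\rho(m,y)=1+d(y,X\setminus O_m)\ \textrm{ if }y\in O_m,\qquad \rho(m,y)\leq1\ \textrm{ if }y\notin O_m.
$$
In particular, $X\setminus D_\rho(m,1)=O_m$.
\end{lemma}
\begin{proof}
Take a discrete family $\{N_m:m\in M\}$ of open sets with $m\in N_m\subset X\setminus G$. Let $b_m:X\to[0,1]$ be continuous, equal to $1$ at $m$ and equal to $0$ outside $N_m$. Define
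$$
g_m(y)=d(y,X\setminus O_m)-b_m(y),\qquad
\rho(x,y)=\max\Bigl\{d(x,y),\ \sup_{m\in M}|g_m(x)-g_m(y)|\Bigr\}.
$$
Since $|g_m|\leq1$, this is a metric with $d\leq\rho\leq2$. Moreover,
$$
\rho(x,y)\leq d(x,y)+\sup_{m\in M}|b_m(x)-b_m(y)|,
$$
and each $x$ has a neighborhood on which all but at most one of the $b_m$ vanish. So $\rho$ is compatible.

Fix $m\in M$ and $y\in X$. If $k\in M\setminus\{m\}$, then $g_k(m)=0$ and so $|g_k(m)-g_k(y)|\leq1$. On the other hand $g_m(m)=-1$. Hence $|g_m(m)-g_m(y)|$ equals $1+d(y,X\setminus O_m)$ if $y\in O_m$, and it equals $1-b_m(y)$ otherwise.
\end{proof}

Let us say that a compatible metric $\rho$ is \emph{Vietoris on} a set $Z\subset X$ if, whenever $F\subset Z$ is finite and non-empty and $O\supset F$ is open in $X$, there is $m\in X$ with
$$
F\subset X\setminus D_\rho(m,1)\subset O.
$$
Then $F\in\U^+(m,1)\subset O^+$. Thus, each finite subset of $Z$ has the same neighborhoods in $\wijs{\rho}$ as in the Vietoris topology of $CL(X)$.

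\begin{propo}\label{vietoris}
Let $M$ be an infinite closed discrete subset of a metrizable space $X$. If $Z\subset X$ has weight at most $|M|$ and $\overline Z\cap M$ is finite, then some compatible metric $\rho\leq2$ is Vietoris on $Z$.
\end{propo}
\begin{proof}
After removing finitely many points from $M$, we can find an open $G\supset\overline Z$ with $\overline G\cap M=\emptyset$. Let $d\leq1$ be a compatible metric and let $Q$ be a dense subset of $Z$ with $|Q|\leq|M|$. List as $\{O_m:m\in M\}$ all finite unions of sets $G\cap B_d(q,2^{-n})$, where $q\in Q$ and $n<\omega$. If $F\subset Z$ is finite and $O\supset F$ is open, then $F\subset O_m\subset O$ for some $m$. Now apply Lemma \ref{markers}.
\end{proof}

To find $M$ we use the next fact. It is folklore, and it needs an argument only when $\kappa$ has countable cofinality.

\begin{lemma}\label{discrete}
Let $L$ be a closed non-compact subset of a metrizable space $Y$, and let $\kappa$ be an infinite cardinal. If every neighborhood of every point of $L$ has weight at least $\kappa$, then $Y$ has a closed discrete subset of cardinality $\kappa$.
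\end{lemma}
\begin{proof}
Take an infinite closed discrete set $\{y_n:n<\omega\}\subset L$. This is enough if $\kappa=\omega$, so assume that $\kappa>\omega$. Choose a discrete family of closed neighborhoods $Y_n$ of the points $y_n$. For a fixed compatible metric, let $M_{n,k}$ be a maximal $2^{-k}$-separated subset of $Y_n$. These sets are closed and discrete. Since $\bigcup_kM_{n,k}$ is dense in $Y_n$, we have $\sup_k|M_{n,k}|\geq\kappa$.

If some $M_{n,k}$ has cardinality at least $\kappa$, we are done. Otherwise, choose $k(n)$ with $|M_{n,k(n)}|\geq|M_{0,n}|$. Then $\bigcup_nM_{n,k(n)}$ is closed, discrete and of cardinality $\kappa$.
\end{proof}

\section{Completeness of hyperspaces}

This section contains the proofs of Theorem \ref{main} and of Theorem \ref{amsterdam}(a). Call a family $\B$ of non-empty open sets \emph{convergent} if for every strictly decreasing sequence in $\B$ there is a point $z$ such that each neighborhood of $z$ contains a term of the sequence. The first half of the next lemma is essentially in \cite{degroot}.

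\begin{lemma}\label{convergent}
A completely metrizable space has a convergent base. A metrizable space with a dense completely metrizable subspace has a convergent $\pi$-base.
\end{lemma}
\begin{proof}
Fix a complete metric. For each $n$, take a locally finite cover by non-empty open sets of diameter less than $2^{-n}$, and let $\B_n$ consist of its maximal members. Then $\B_n$ is still a cover, so $\B=\bigcup_n\B_n$ is a base. A strictly decreasing sequence in $\B$ has at most one term in each $\B_n$, so its diameters tend to $0$. By completeness, $\B$ is convergent.

Now let $Y$ be dense in $X$ and let $\B$ be a convergent base of $Y$. For $B\in\B$ put $\hat B=X\setminus\overline{Y\setminus B}$, with closures taken in $X$. Then $\hat B\cap Y=B$ and $\hat B\subset\overline B$. By regularity, $\{\hat B:B\in\B\}$ is a convergent $\pi$-base of $X$.
\end{proof}

\begin{propo}\label{filter}
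Let $\B$ be a convergent family in a metric space $\pair{X,\rho}$. If $\FF$ is a filter base of basic sets whose hit sets belong to $\B$, then $\bigcap\{\overline W:W\in\FF\}\neq\emptyset$.
\end{propo}
\begin{proof}
Put $\Hit=\bigcup\{\Hit(W):W\in\FF\}$ and $A=\bigcap\{\overline{S(W)}:W\in\FF\}$. By Lemma \ref{basic}(c), it is enough to show that $A$ meets $\overline U$ for every $U\in\Hit$. We use the following property.

\vskip6pt
\noindent$(\ast)$ If $V\in\Hit$ and $W\in\FF$, then $V\cap S(W)$ contains a member of $\Hit$.
\vskip6pt

To see this, let $V\in\Hit(W_0)$ and take $W'\in\FF$ with $W'\subset W_0\cap W$. By Lemma \ref{basic}(b), $V$ contains a hit set of $W'$, and this set lies in $S(W')\subset S(W)$. Now fix $U\in\Hit$.

\vskip6pt
\noindent{\it Case 1.} $U$ contains a minimal member $V$ of $\Hit$.
\vskip6pt
By $(\ast)$ and minimality, $V\subset S(W)$ for all $W\in\FF$. So $V\subset A\cap U$.

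\vskip6pt
\noindent{\it Case 2.} $U$ contains no minimal member of $\Hit$.
\vskip6pt
Then there is a strictly decreasing sequence $\{V_k:k<\omega\}\subset\Hit$ of subsets of $U$. Let $z$ be a point each of whose neighborhoods contains some $V_k$. Then $z\in\overline U$. By $(\ast)$, every $V_k$ meets every support $S(W)$ with $W\in\FF$, so $z\in A$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Assume (a), and let $\B$ be a convergent base of $X$. For any compatible metric, the basic sets with hit sets in $\B$ form a base of the hyperspace. A regular filter base has the same intersection as the family of closures of its members. So Proposition \ref{filter} gives (b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) hold in all regular spaces.

Now suppose that $X$ is not completely metrizable. We will find a metric for which (d) fails. Among the closed subspaces of $X$ that are not completely metrizable, choose one, $Y$, of least weight $\kappa$. Let $L$ be the closed set of those points of $Y$ that have no completely metrizable neighborhood in $Y$. The space $Y\setminus L$ is locally completely metrizable, so it is completely metrizable \cite[5.5.8]{eng}. If $L$ were compact, then $Y$ would be the union of two $G_\delta$ subsets of its completion, which is impossible. So $L$ is not compact.

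A closed neighborhood in $Y$ of a point of $L$ is not completely metrizable, so it has weight $\kappa$ by minimality. By Lemma \ref{discrete}, $Y$ contains a closed discrete set $M$ of cardinality $\kappa$. Choose a point of $L$ and a closed neighborhood $Z$ of it in $Y$ that contains at most one point of $M$. Then $Z$ is closed in $X$ and is not completely metrizable. By Proposition \ref{vietoris}, there is a compatible metric $\rho$ on $X$ that is Vietoris on $Z$.

Assume that $\alpha$ has a winning strategy $\sigma$ in the strong Choquet game on $\hyp$. We define a strategy for $\alpha$ in the game on $Z$. Put $V_{-1}=CL(X)$, and suppose that in inning $n$ player $\beta$ plays $\pair{z_n,U_n}$, where $\{z_n\}\in V_{n-1}$. Choose an open $O_n\subset X$ of diameter less than $2^{-n}$ with $z_n\in O_n$ and $O_n\cap Z\subset U_n$. Since $\rho$ is Vietoris on $Z$, there is $W_n\in\wijs{\rho}$ with
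$$
\{z_n\}\in W_n\subset O_n^+\cap V_{n-1}.
$$
Let $V_n$ be the reply of $\sigma$ to the moves $\pair{\{z_0\},W_0},\ldots,\pair{\{z_n\},W_n}$. In the game on $Z$, player $\alpha$ replies with
$$
U_n'=\{z\in Z:\{z\}\in V_n\}.
$$
This set is open in $Z$ and $z_n\in U_n'\subset U_n$. The next point of $\beta$ lies in $U_n'$, so the construction can continue.

Since $\sigma$ is winning, there is $A\in\bigcap_nV_n$. Then $A\subset O_n$ for every $n$. So $A=\{z\}$ for some $z$, and $z_n\to z$. As $Z$ is closed, $z\in Z$, and hence $z\in\bigcap_nU_n'$. Thus $Z$ is strongly Choquet, contrary to Theorem \ref{choquet}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{amsterdam}(a)}]
A subcompact metric space is completely metrizable by Theorem \ref{choquet}, so Theorem \ref{main} applies. A pseudocomplete metric space has a convergent $\pi$-base by Lemma \ref{convergent}. By Proposition \ref{filter} its hyperspace is almost subcompact, and so pseudocomplete.
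\end{proof}

If \v Cech-completeness is put in the place of subcompactness in Theorem \ref{main}, no non-separable space is left. So Costantini's counterexample \cite{costantini98} has an analogue on every such space.

\begin{propo}
All Wijsman hyperspaces of a metrizable space $X$ are \v Cech-complete if and only if $X$ is Polish.
\end{propo}
\begin{proof}
For separable $X$ this is the Beer--Costantini theorem. Let $X$ be non-separable, with a compatible metric $d\leq1$. For some $\epsilon>0$ there is an $\epsilon$-separated set of size $\omega_1$. Split it into $M=\{m_\xi:\xi<\omega_1\}$ and $N=\{y_{\xi,i}:\xi<\omega_1,\ i<\omega\}$. Apply Lemma \ref{markers} with $G=\bigcup_{y\in N}B_d(y,\epsilon/2)$ and $O_{m_\xi}=\bigcup\{B_d(y_{\eta,i},\epsilon/2):\eta\neq\xi,\ i<\omega\}$. Then $\rho(m_\xi,y_{\eta,i})$ is at most $1$ if $\eta=\xi$, and at least $1+\epsilon/2$ otherwise.

If $\hyp$ were \v Cech-complete, its point $N$ would lie in a compact $G_\delta$ set $\mathcal K$. By Lemma \ref{basic}(d), there is a countable $C\subset N$ such that all sets between $C$ and $N$ are in $\mathcal K$. Choose $\xi$ such that no $y_{\xi,i}$ is in $C$. The sets $A_n=N\setminus\{y_{\xi,i}:i<n\}$ then have a cluster point $A$. For each $x$, the sequence $\rho(x,A_n)$ is non-decreasing, so it converges to $\rho(x,A)$. Hence $A\subset\bigcap_nA_n$ and $\rho(m_\xi,A)>1$. But $\rho(m_\xi,A_n)\leq1$ for all $n$, a contradiction.
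\end{proof}

\section{The Baire property}

We now turn to Theorem \ref{baire}. If the Vietoris hyperspace of a metrizable space $X$ is Baire, then $X$ is Baire \cite{mccoy}, and so are all its finite powers \cite{cgg}. Thus in part (a) only the Vietoris hyperspace has to be considered.

\begin{proof}[{\bf Proof of Theorem \ref{baire}(a)}]
We may assume that $X$ is not compact, since otherwise the Vietoris hyperspace is compact. It suffices to find a non-empty open Baire subspace inside each Vietoris open set of the form
$$
\mathcal V=(U_0\cup\dots\cup U_n)^+\cap U_0^-\cap\dots\cap U_n^-,
$$
where the $U_i$ are non-empty and open. We are free to replace each $U_i$ by a non-empty open subset. So assume that all non-empty open subsets of $U_i$ have the same weight as $U_i$, and that the largest of these weights, $\kappa$, is that of $U_0$.

There is a closed discrete set $M\subset X$ of cardinality $\kappa$. If $\kappa=\omega$, this holds because $X$ is not compact. If $\kappa>\omega$, take a non-empty open $V$ with $\overline V\subset U_0$. Then $\overline V$ is not separable, so Lemma \ref{discrete} applies to $L=\overline V$. Shrink the $U_i$ once more, so that each $\overline{U_i}$ contains at most one point of $M$. By Proposition \ref{vietoris}, some compatible metric $\rho$ is Vietoris on $Z=U_0\cup\dots\cup U_n$.

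Every non-empty Vietoris open subset of $\mathcal V$ has a finite subset of $Z$ as an element, so it contains a non-empty member of $\wijs{\rho}$. Fix a non-empty $W\in\wijs{\rho}$ with $W\subset\mathcal V$. Then $W$ is Vietoris open, and the non-empty Wijsman open subsets of $W$ form a $\pi$-base for both topologies on $W$. Hence these topologies have the same meager sets, and one is Baire if and only if the other is. By hypothesis, $W$ is Baire in the Wijsman topology.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{baire}(b)}]
If $X^\omega$ is Baire, then so is $(X\times\omega)^\omega=X^\omega\times\omega^\omega$, and Theorem \ref{cao} applies.

Suppose that $X^\omega$ is not Baire. Then $U\times X^\omega$ is meager for some $r\geq1$ and some non-empty open $U\subset X^r$. The sets $\{x\in X^\omega:\pair{x_{kr},\ldots,x_{kr+r-1}}\in U\}$, for $k<\omega$, are open and meager, and their union is dense. So $X^\omega$ is meager. Write $X^\omega=\bigcup_kN_k$ with each $N_k$ nowhere dense.

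Let $Y=X\times\omega$. For $n\geq1$, choose a maximal $2^{-n}$-separated subset of $X$ and place it in $X\times\{n\}$. Together these sets form an infinite closed discrete subset of $Y$ that misses $X\times\{0\}$ and whose cardinality is at least the weight of $X$. By Proposition \ref{vietoris}, $Y$ has a compatible metric bounded by $2$ that is Vietoris on $X\times\{0\}$.

The space $Y\times\omega$ is homeomorphic to $X\times\omega$. Let $\rho$ be the metric on it that copies the metric of $Y$ on each $Y_n=Y\times\{n\}$ and puts points of different summands at distance $2$. For $O\subset X$ write $O^{(n)}=O\times\{0\}\times\{n\}\subset Y_n$. The choice of $\rho$ gives the following two properties.
\begin{itemize}
\item[(i)] The support of a basic set contains all but finitely many of the $Y_n$.
\item[(ii)] If $O\subset X$ is open and $F$ is a finite set with $\emptyset\neq F\cap Y_n\subset O^{(n)}$, then $\{A:\emptyset\neq A\cap Y_n\subset O^{(n)}\}$ is a neighborhood of $F$.
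\end{itemize}
Indeed, the radii in a basic set are less than $2$, which gives (i). For (ii), take $m\in Y_n$ with $F\cap Y_n\subset Y_n\setminus D_\rho(m,1)\subset O^{(n)}$ and consider $\U^+(m,1)\cap(O^{(n)})^-$.

We describe a winning strategy for $\beta$ in the Banach--Mazur game on the hyperspace. He builds an injective sequence $n_0,n_1,\ldots$, adding at least one term in each inning. If it has length $l$ after inning $k$, he will have chosen open sets $O_0,\ldots,O_{l-1}\subset X$ such that

\vskip6pt
\noindent$(\ast)_k$ $O_0\times\dots\times O_{l-1}\times X^\omega$ misses $N_k$, and every member $A$ of his move in inning $k$ satisfies $\emptyset\neq A\cap Y_{n_i}\subset O_i^{(n_i)}$ for all $i<l$.
\vskip6pt

At the start of inning $k$, let $l$ be the current length and let $V$ be the last move of $\alpha$. For $k=0$, take $l=0$ and let $V$ be the whole hyperspace. Choose a basic set $W\subset V$ and a finite $F\in W$. For $i<l$, the set $F_i=F\cap Y_{n_i}$ is a non-empty subset of $X^{(n_i)}$. For $x\in F_i$ choose a non-empty open $V_x\subset X$ such that $V_x^{(n_i)}$ is contained in $S(W)$ and in every hit set of $W$ that contains $x$.

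Go through the finitely many tuples $\pair{x_0,\ldots,x_{l-1}}\in\prod_{i<l}F_i$ one at a time. Since $N_k$ is nowhere dense, we can shrink the sets $V_x$, and introduce and shrink finitely many non-empty open sets $O_l,\ldots,O_{l'-1}$ with $l'>l$, so that in the end
$$
V_{x_0}\times\dots\times V_{x_{l-1}}\times O_l\times\dots\times O_{l'-1}\times X^\omega
$$
misses $N_k$ for every tuple. For $i<l$ redefine $O_i=\bigcup_{x\in F_i}V_x$. By (i), we can choose distinct $n_l,\ldots,n_{l'-1}$ such that the corresponding summands miss $F$ and lie in $S(W)$.

Form $F'$ from $F$ by replacing each $x\in F_i$, for $i<l$, with a point of $V_x^{(n_i)}$, and by adding a point of $O_i^{(n_i)}$ for $l\leq i<l'$. By Lemma \ref{basic}(a), $F'\in W$. By (ii), $\beta$ can play an open neighborhood of $F'$ inside $W$ for which $(\ast)_k$ holds with $l'$ in place of $l$.

Suppose that some $A$ belongs to all the moves of $\beta$. For each $i$ choose $a_i\in X$ with $\pair{a_i,0,n_i}\in A$. By $(\ast)_k$, the point $\pair{a_i:i<\omega}$ is not in $N_k$ for any $k$, which is absurd. So $\beta$ wins and the hyperspace is not Baire.
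\end{proof}

For part (c) we use the stationary set spaces of Fleissner and Kunen \cite{fk}, which also underlie the example of \cite[Example 3.3]{ct}. Give $\omega_1$ the discrete topology, and for $f\in\omega_1^\omega$ put $f^*=\sup_k(f(k)+1)$. Let $S_0\supset S_1\supset\cdots$ be stationary sets of countable limit ordinals with empty intersection. Each $E_n=\{f\in\omega_1^\omega:f^*\in S_n\}$ is dense in $\omega_1^\omega$. Let $E$ be the topological sum of the spaces $E_n$.

\begin{lemma}\label{stationary}
The space $E^\omega$ is meager. If $P$ is the sum of finitely many of the $E_n$, possibly repeated, then $P^\omega$ is Baire.
\end{lemma}
\begin{proof}
For $i,j,k,n<\omega$, the sets $\{x:x_i(k)<x_j^*\}$ and $\{x:\textrm{some }x_i\textrm{ is in the summand }E_n\}$ are open and dense in $E^\omega$. For a point $x$ in all of them, the ordinals $x_i^*$ would be equal and would belong to every $S_n$. So $E^\omega$ is meager.

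For suitable finite $r$ and $n$, the space $P^\omega$ has a dense subspace homeomorphic to $r^\omega\times E_n^\omega$. So it is enough to see that $E_n^\omega$ is Baire. A base of this space is given by the finite partial functions $p$ from $\omega\times\omega$ to $\omega_1$. Fix $p_0$ and dense open sets $G_k$. For each $p$ and $k$ choose $e_k(p)\supset p$ that determines a subset of $G_k$. There is a closed unbounded set of ordinals $\delta$ such that $p_0$ has values below $\delta$, and each $e_k(p)$ has values below $\delta$ whenever $p$ does. Take such a $\delta$ in $S_n$. Starting from $p_0$, alternately apply the maps $e_k$ and add further values below $\delta$, so that the union is a total function all of whose rows are cofinal in $\delta$. This is a point of $E_n^\omega$ that extends $p_0$ and lies in every $G_k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{baire}(c)}]
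Let $X=E\times\omega$. By Lemma \ref{stationary} and part (b), some Wijsman hyperspace of $X$ is not Baire. Let $P$ range over the finite unions of summands $E_n\times\{i\}$. The sets $P^+$ are Vietoris open, and their union is dense because it contains all finite sets. Each $P^+$ is the Vietoris hyperspace of $P$. Cao and Tomita \cite{ct} proved that the Vietoris hyperspace of a regular space is Baire if the countable power of the space is. So each $P^+$ is Baire by Lemma \ref{stationary}, and the Vietoris hyperspace of $X$ is Baire.
\end{proof}

The factor $\omega$ cannot be omitted in Theorem \ref{baire}(b). To see this we need a local form of Theorem \ref{cao}.

\begin{lemma}\label{local}
Let $P$ be an open subset of a metric space $\pair{X,\rho}$. If $P^\omega$ is Baire, then every $W\in\wijs{\rho}$ with $W\subset P^+$ is Baire.
\end{lemma}
\begin{proof}
Let $W_0\subset W$ be a basic set and let $G_k$, for $k<\omega$, be dense open subsets of $W$. We define a strategy for $\beta$ in the Banach--Mazur game on $P^\omega$, where we may assume that all moves are open boxes. His move in inning $k$ comes with a basic set $W_k$ and a finite $I_k\subset\omega$. The factors of his box indexed by $I_k$ lie in $S(W_k)$, and they include all hit sets of $W_k$. He starts with a box whose first factors are the hit sets of $W_0$.

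Suppose that $\alpha$ replies with a box whose factors are $A_i$. The open set $W_k\cap\bigcap_{i\in I_k}A_i^-$ is non-empty by Lemma \ref{basic}(a). Choose a basic set $W_{k+1}$ whose closure lies in its intersection with $G_k$. Then $\beta$ replaces $A_i$ with the non-empty set $A_i\cap S(W_{k+1})$ for $i\in I_k$. He also places the hit sets of $W_{k+1}$ at coordinates that are still unrestricted, and adds these coordinates to $I_k$ to form $I_{k+1}$.

This strategy is not winning, so in some play there is a point $x$ in all the moves. Let $A$ be the closure in $X$ of $\{x_i:i\in\bigcup_kI_k\}$. The supports $S(W_k)$ decrease, so each of them contains all these $x_i$. By Lemma \ref{basic}(c), $A\in\overline{W_{k+1}}\subset W_0\cap G_k$ for every $k$.
\end{proof}

\begin{ex}
There is a metrizable space $X$ such that all Wijsman hyperspaces of $X$ are Baire and $X^\omega$ is not.
\end{ex}
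\begin{proof}
Let $X=E\cup\{p\}$, where $E$ is open and the basic neighborhoods of $p$ are the complements of finite unions of summands of $E$. This space is metrizable. The meager space $E^\omega$ is a dense $G_\delta$ subset of $X^\omega$, so $X^\omega$ is meager. For any compatible metric, the open sets $\U^+(p,\epsilon)$ have dense union. Each of them is contained in $P^+$ for some finite union $P$ of summands, so it is Baire by Lemmas \ref{stationary} and \ref{local}.
\end{proof}

Thus the Baire property of all Wijsman hyperspaces of $X$ lies strictly between that of $X^\omega$ and that of the Vietoris hyperspace. By Theorem \ref{baire}(b), it is equivalent to the former when $X$ is homeomorphic to $X\times\omega$.

\begin{ques}\label{qbaire}
Is there an intrinsic description of the metrizable spaces all of whose Wijsman hyperspaces are Baire? Is there one of the metric spaces whose Wijsman hyperspace is Baire?
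\end{ques}

\section{Base-compactness}

The two examples of this section prove parts (b) and (c) of Theorem \ref{amsterdam}.

\begin{ex}
There is a base-compact complete metric space $\pair{X,\rho}$ such that $\hyp$ is not countably base-compact.
\end{ex}
\begin{proof}
Let $Z=\omega_1\times\omega^\omega$, let $M=\omega\times\omega\times[\omega_1]^{<\omega}$, and let $X$ be their disjoint union. For $f\neq g$ put $d(\pair{j,f},\pair{j,g})=2^{-n-1}$, where $n$ is least with $f(n)\neq g(n)$. All other distances between distinct points are $1$. This metric is complete. The singletons of $M$ and the cones $C(j,s)=\{\pair{j,f}:s\subset f\}$, where $s\in\omega^{<\omega}$, form a base that shows that $X$ is base-compact.

For $m=\pair{k,n,J}\in M$, consider the clopen set
$$
O_m=\{\pair{j,f}\in Z:j\in J\textrm{ or }f(k)>n\}.
$$
Let $\rho$ be given by Lemma \ref{markers} with $G=Z$. It is complete, because it is compatible and $\rho\geq d$. Since $d(O_m,X\setminus O_m)\geq2^{-k-1}$, we have $\U^+(m,1)=O_m^+$.

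Let $\BB$ be any base of $\hyp$. For each $j<\omega_1$ choose $W_j\in\BB$ with $Z\in W_j$ and $\overline{W_j}\subset C(j,\emptyset)^-$. Every hit set of a basic neighborhood of $Z$ contains a cone. So there is $k_j<\omega$ such that $W_j$ contains every closed $A\subset Z$ that meets all cones $C(i,s)$ with $|s|=k_j$. Fix $k$ such that $I=\{j:k_j=k\}$ is uncountable.

Put $A_{-1}=Z$. By recursion on $n$ we choose $A_n$, $V_n$ and a finite set $F_n$. Let $J_n$ be the set of first coordinates of the points of $\bigcup_{i<n}F_i$. Put $m_n=\pair{k,n,J_n}$ and $A_n=A_{n-1}\cap O_{m_n}$. Choose $V_n\in\BB$ with $A_n\in V_n$ and $\overline{V_n}\subset O_{m_n}^+$. By Lemma \ref{basic}(d), there is a finite $F_n\subset A_n$ such that $V_n$ contains all closed sets between $F_n$ and $A_n$.

If $i\leq n$, then $F_i\subset A_n\subset A_i$, so $A_n\in V_i$. Also, $A_n$ contains every $\pair{j,f}$ with $f(k)>n$, so $A_n\in W_j$ for all $j\in I$. Choose $j\in I\setminus\bigcup_nJ_n$. Then the countable family $\{W_j\}\cup\{V_n:n<\omega\}$ is centered. A set $A$ in the closures of all its members would contain a point $\pair{j,f}$ and would be a subset of every $O_{m_n}$. But $\pair{j,f}\notin O_{m_n}$ for $n=f(k)$.
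\end{proof}

\begin{ex}
There is an ultrametric space $\pair{X,\rho}$ that contains a closed copy of the rationals and is such that $\hyp$ is base-compact.
\end{ex}
\begin{proof}
Let $Z$ be a countable dense subset of $2^\omega$. Let $I$ be the set of pairs $\pair{s,T}$, with $s\in2^{<\omega}$ and $T\subset2^{<\omega}$, that have the following property: for each $z\in Z$ extending $s$, there is a finite sequence $u\notin T$ with $s\subset u\subset z$. Note that $\pair{s,\emptyset}\in I$ for every $s$.

Put $X=Z\cup I$, and let $t(z)=z$ and $t(\pair{s,T})=s$. For $x\neq y$ let $\rho(x,y)=2^{-n}$, where $n$ is the length of the longest common initial segment of $t(x)$ and $t(y)$. This is an ultrametric, the points of $I$ are isolated, and $Z$ is a closed copy of the rationals.

The family $\C$ of closed balls consists of the singletons of $I$ and the cones $C_s=\{x:s\subset t(x)\}$. It is a base of $X$. Since the distances accumulate only at $0$, the set $\U^+(x,\epsilon)$ is the complement of $D_\rho(x,\epsilon)^-$. Hence the sets
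$$
[P,N]=\bigcap_{C\in P}C^-\setminus\bigcup_{C\in N}C^-,
$$
where $P,N\subset\C$ are finite and $P\neq\emptyset$, form a base of the hyperspace.

Let $\BB$ consist of the non-empty sets $[P,N]$ such that, whenever $\{\pair{s,T}\}\in N$, one of the following holds:
\begin{itemize}
\item[(i)] $C_s\in N$;
\item[(ii)] some singleton in $P$ is a subset of $C_s$;
\item[(iii)] $C_u\in P$ for some $u\supset s$ with $u\notin T$.
\end{itemize}
Then $\BB$ is also a base. Indeed, let $A\in[P,N]$ and $\{\pair{s,T}\}\in N$. According as $A$ misses $C_s$, meets $I\cap C_s$ or meets $Z\cap C_s$, we can add one ball to $N$ or to $P$ to secure (i), (ii) or (iii), while keeping $A\in[P,N]$. This adds no singleton to $N$.

Let $\FF\subset\BB$ be non-empty and centered. Let $P^*$ and $N^*$ be the unions of the corresponding families $P$ and $N$. No member of $P^*$ is contained in a member of $N^*$. We claim that the closed set $A=X\setminus\bigcup N^*$ meets every member of $P^*$, so that $A\in\bigcap\FF$. This is clear for the singletons in $P^*$.

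Suppose that $C_s\in P^*$ and $A\cap C_s=\emptyset$. Let $T$ be the set of those $u$ for which $C_u$ is not contained in any member of $N^*$. Then $s\in T$. Each point of $Z\cap C_s$ lies in a cone from $N^*$, so $\pair{s,T}\in I$. This point is in $C_s$, so it lies in some member of $N^*$. That member is not a cone, since such a cone would contain $C_s$. Hence $\{\pair{s,T}\}\in N$ for some $[P,N]\in\FF$. Now (i) contradicts $s\in T$, and (ii) contradicts $A\cap C_s=\emptyset$. Finally, (iii) gives a member of $P^*$ that is contained in a member of $N^*$. This contradiction proves the claim.
\end{proof}

So for a single metric, complete metrizability of $X$ does not follow from any property of the hyperspace that is a consequence of base-compactness. By \cite{cjm}, it does not imply any non-trivial closed-hereditary property of the hyperspace. A positive answer to the following question would show that no topological property of a single hyperspace characterizes it.

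\begin{ques}\label{qfixed}
Are there two metric spaces with homeomorphic Wijsman hyperspaces, exactly one of which is completely metrizable?
\end{ques}

\end{document}
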